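\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\begin{document}

\title{A necessary and sufficient condition for radial soliton solutions of a
quasilinear Schr\"odinger equation with critical or supercritical exponent in $\R^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all continuous nonnegative radial potentials $V$ for which the
superfluid film equation with a critical or supercritical power has a radial
soliton. Let $E(t)$ be the action of the one-dimensional soliton in the constant
potential $t$. If $r^{N-1}E(V(r))$ is not nondecreasing, there is a positive
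radial solution for all small values of the semiclassical parameter. If it is
nondecreasing, there is no nontrivial radial solution for any value of the
parameter. The second statement rests on a Pohozaev function with a nonlinear
multiplier.
\end{abstract}

\section{Introduction}

The quasilinear Schr\"odinger equation
\[
i\partial_t z=-\eps\Delta z+V_0(x)z-\mu|z|^{p-1}z-\eps k\,\Delta(|z|^2)z,
\qquad x\in\R^N,\quad N\ge3,
\]
with $\eps,k,\mu>0$, comes from the theory of superfluid films \cite{Ku}. Its
standing waves $z=e^{-iFt}u(x)$ are described, with $V=V_0-F$, by
\begin{equation}\label{P}
-\eps\Delta u+V(x)u-\eps k\,\Delta(u^2)u=\mu|u|^{p-1}u,\qquad x\in\R^N.
\end{equation}
The critical exponent of this problem is $p+1=22^*=\frac{4N}{N-2}$. Below it,
solutions were found by Liu, Wang and Wang \cite{LWW,LWW2} and by Colin and
Jeanjean \cite{CJ}. At the critical exponent, most existence results need an
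additional subcritical term; see for instance \cite{OMS}.

The pure critical power was treated by Moameni \cite{M1}. He assumed that $V$ is
radial and that, for some $0<R_1<r_1<r_2<R_2$ and $\alpha>0$,
\begin{equation}\tag{A}
V=0\ \text{ on }(r_1,r_2),\qquad V\ge\alpha\ \text{ outside }(R_1,R_2).
\end{equation}
For small $\eps$ he obtained a nonnegative radial solution with
$u,u^2\in H^1(\R^N)$, and he asked whether solutions exist for large $\eps$. In
\cite{M2} he reached supercritical nonlinearities under the same hypothesis (A).
For decaying potentials, Cheng and Wei \cite{CW} constructed solutions of a
different kind, with the slow decay $|x|^{-2/(p-1)}$.

More is known when $k=0$. Ambrosetti, Malchiodi and Ni \cite{AMN} discovered that
concentration on spheres is governed by the function
$r^{N-1}V(r)^{\frac{p+1}{p-1}-\frac12}$. Solutions were found at its isolated
extrema, for $C^1$ potentials decaying at most quadratically, in \cite{AR}, and at
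its positive local minima, for continuous potentials, in \cite{BDV}. Nonexistence
of radial solutions for power potentials is studied in \cite{BGR,Ca}.

Throughout this paper we assume only that
\begin{equation}\tag{H}
p+1\ge\frac{4N}{N-2},\qquad V(x)=V(|x|)\ \text{ is continuous and nonnegative.}
\end{equation}
A solution of \eqref{P} means a classical solution in
$D^{1,2}(\R^N)=\{u\in L^{2^*}:\nabla u\in L^2\}$. Put
\[
E(t)=\int_0^\infty u\sqrt{(1+2ku^2)\Big(t-\frac{2\mu}{p+1}u^{p-1}\Big)_+}\;du,
\qquad M(r)=r^{N-1}E(V(r)).
\]
Up to a constant factor, $E(t)$ is the action of the one-dimensional soliton in
the potential $t$. Thus $M$ is the quasilinear counterpart of the function in
\cite{AMN}. Our main result is the following.

\begin{Th}\label{main}
Assume {\rm(H)}. The following statements are equivalent.
\begin{enumerate}
\item[(a)] There are $0<r<r'$ with $M(r)>M(r')$.
\item[(b)] There is $\eps_0>0$ such that \eqref{P} has a positive radial solution
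$u_\eps$ for every $\eps\in(0,\eps_0)$.
\item[(c)] For some $\eps>0$, \eqref{P} has a nontrivial radial solution, possibly
changing sign.
\end{enumerate}
In {\rm(b)} one can take $u_\eps\le C(1+|x|)^{2-N}$ and $\int Vu_\eps^2<\infty$.
In particular, $u_\eps$ and $u_\eps^2$ belong to $H^1(\R^N)$ if
$\liminf_{r\to\infty}V(r)>0$.
\end{Th}

Under (A) we have $M(R_1)>0=M(r_1)$, so the theorem of \cite{M1} is a special
case. Condition (a) asks neither for a zero of $V$ nor for any behaviour at
infinity. By formula \eqref{logE} below, it holds if
$r^{2(N-1)(p-1)/(p+3)}V$ is not nondecreasing, and it fails if
$r^{2(N-1)(p-1)/(p+5)}V$ is nondecreasing. Between these two rates the answer
depends on the size of $V$.

The range of $p$ is optimal: for $2<p+1<22^*$ and $V\equiv1$ the function $M$
increases, and yet radial solutions exist \cite{CJ}. When $p+1=22^*$, radial weak
solutions with $u,u^2\in H^1$ are classical, by the Brezis--Kato theorem \cite{BK}
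applied to equation \eqref{dual} below. So (a) is also necessary in the class of
solutions used in \cite{M1}.

The question about large $\eps$ has no uniform answer under (A).

\begin{Th}\label{large}
Assume {\rm(H)}.
\begin{enumerate}
\item[(i)] Let $V\in C^1[0,\infty)$, with $V$ and $rV'$ bounded. If
\[
(N+2)V+2rV'\ge-\frac{(N-2)^3\eps}{4r^2}\qquad\text{for all }r>0,
\]
then \eqref{P} has no nontrivial bounded solution in $H^1(\R^N)$, radial or not.
If $V$ is constant near infinity, this applies to all large $\eps$.
\item[(ii)] There is a smooth bounded $V$ satisfying {\rm(A)} for which \eqref{P}
has infinitely many positive radial solutions for every $\eps>0$.
\end{enumerate}
\end{Th}

The implication (a)$\Rightarrow$(b) adapts the Lyapunov--Schmidt reduction of
\cite{AMN,AR}, with a barrier decaying like $|x|^{2-N}$ as in \cite{BDV}. The main
novelty is (c)$\Rightarrow$(a), which is not an asymptotic statement. For
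semilinear equations, Pohozaev functions with a multiplier linear in $u$ are a
familiar tool \cite{KL,SW}. Equation \eqref{P} is not homogeneous, and to reach
the exact threshold we use a nonlinear multiplier built from $E$.

Section 2 reduces \eqref{P} to a semilinear equation. In Section 3 we construct
solutions by means of a constrained problem. The multiplier is studied in
Section 4, and the two theorems are proved in Section 5.

\section{Reformulation of the problem and preliminaries}

Replacing $u$ by $\sqrt{2k}\,u$ and dividing the equation by a constant multiplies
$\eps$ and $V$ by a common factor, and $M$ by a constant. We may therefore take
$k=\frac12$ and $\mu=1$. Following \cite{LWW,CJ}, up to a factor $2$, set
\[
v=2\int_0^u\sqrt{1+t^2}\,dt,\qquad u=f(v),\qquad w=u^2 .
\]
The function $f$ is smooth and odd, $f'(0)=\frac12$, and
$dv/dw=\sqrt{(1+w)/w}$ for $u>0$. Problem \eqref{P} becomes
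\begin{equation}\label{dual}
\eps\Delta v=U_v(V(r),v),\qquad U(t,v)=2tf(v)^2-\frac4{p+1}|f(v)|^{p+1}.
\end{equation}
For $t>0$ let $Z_t$ be the even positive solution of $Z''=U_v(t,Z)$ on $\R$ that
tends to zero at infinity. It is given by $Z'^2=2U(t,Z)$. It decreases on
$(0,\infty)$, depends continuously on $t$, and decays exponentially together with
its derivatives, locally uniformly in $t$. Its action is
\begin{equation}\label{action}
\int_\R\Big(\tfrac12Z_t'^2+U(t,Z_t)\Big)=2\int_0^{Z_t(0)}\sqrt{2U(t,v)}\,dv=8E(t).
\end{equation}

We shall use the constants
\[
m=\frac{p-1}2,\qquad\gamma=\frac{m+3}2,\qquad\kappa=\frac{(N-2)\gamma}{2(N-1)}.
\]
The assumption on $p$ says that $m\ge\frac{N+2}{N-2}$, or equivalently that
$\kappa\ge1$. For $K,w>0$ define
\[
W=w(K^m-w^m),\qquad\rho=\sqrt{(1+w)|K^m-w^m|},\qquad\cE(K)=\int_0^K\rho\,dw .
\]
If $K^m=(m+1)t$, then $U=\frac2{m+1}W$ and $\cE(K)=2\sqrt{m+1}\,E(t)$. Write
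\[
A(y)=1+Ky,\qquad\sigma(y)=\frac{Ky}{1+Ky},\qquad\varpi(y)=\sqrt{|1-y^m|}.
\]
Since $\cE=K^{1+m/2}\int_0^1\sqrt A\,\varpi\,dy$, we have
\begin{equation}\label{logE}
m\,\frac{tE'(t)}{E(t)}=\frac{K\cE'(K)}{\cE(K)}=\frac{m+2+\bar\sigma}2,
\end{equation}
where $\bar\sigma\in(0,1)$ is the mean of $\sigma$ on $(0,1)$ for the weight
$\sqrt A\,\varpi$. We parametrize $K$ by $\tau\in\R$ through
\[
\cE(K(\tau))=e^{\gamma\tau},\qquad\text{and put}\qquad
\ell=\frac{d\log K}{d\tau}=\frac{m+3}{m+2+\bar\sigma},\qquad b=\ell-1 .
\]

\begin{Lem}\label{ell}
We have $0<b<\frac13$, and $\vartheta:=-K\partial_K\ell$ satisfies
$0\le\vartheta\le\frac1{12}$.
\end{Lem}

\begin{proof}
The first claim follows from $m>1$. Note that $K\partial_K\log A=\sigma$ and
$K\partial_K\sigma=\sigma(1-\sigma)$. Hence, if $\langle\cdot\rangle$ is the mean
for $\sqrt A$ times any weight independent of $K$,
\begin{equation}\label{mean}
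0\le K\partial_K\langle\sigma\rangle
=\langle\sigma(1-\sigma)\rangle+\tfrac12\big(\langle\sigma^2\rangle-\langle\sigma\rangle^2\big)
\le\langle\sigma\rangle(1-\langle\sigma\rangle).
\end{equation}
Therefore
\[
0\le\vartheta\le\frac{(m+3)\bar\sigma(1-\bar\sigma)}{(m+2+\bar\sigma)^2}
\le\frac{4\bar\sigma(1-\bar\sigma)}{(3+\bar\sigma)^2}\le\frac1{12}.
\]
The last inequality is equivalent to $(7\bar\sigma-3)^2\ge0$.
\end{proof}

\section{Auxiliary problem}

This section is devoted to the following existence result.

\begin{Th}\label{exist}
Let $I\subset(0,\infty)$ be a compact interval on which $V>0$, and suppose that
$\max_IM>\max_{\partial I}M$. There is $\eps_0>0$, depending only on $N$, $p$ and
$V|_I$, such that for $\eps<\eps_0$ equation \eqref{dual} has a positive radial
solution $v_\eps$ with
\[
v_\eps\le C(1+r)^{2-N},\qquad\int_{\R^N}\big(|\nabla v_\eps|^2+Vv_\eps^2\big)<\infty .
\]
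Moreover, there are $a_\eps\in I$ with $M(a_\eps)\to\max_IM$ and
\[
\sup_{r\ge0}\big|v_\eps(r)-Z_{V(a_\eps)}\big((r-a_\eps)/\sqrt\eps\big)\big|\to0
\qquad\text{as }\eps\to0 .
\]
\end{Th}

In the proof $\eps$ is small, and all constants $C$ and terms $o(1)$ depend on $V$
only through $V|_I$. Choose compact intervals $I_0\subset I_1\subset I$, each in
the interior of the next, such that all maximum points of $M|_I$ are interior to
$I_0$. Take smooth cut-off functions $\chi_0,\chi$ with values in $[0,1]$,
supported in $I_1$ and $I$ respectively, with $\chi_0=1$ near $I_0$ and $\chi=1$
on $I_1$.

Let $H$ be the Hilbert space of radial $v\in D^{1,2}$ with
$\|v\|_H^2=\int(\eps|\nabla v|^2+Vv^2)<\infty$. Let
$B=\big(1+\frac{r^2}{N(N-2)}\big)^{-(N-2)/2}$, so that $-\Delta B=B^{2^*-1}$. Let
$\omega\in H$ be the positive solution of
\[
-\eps\Delta\omega+\tfrac12V\omega=\tfrac12V\chi+\eps^{3/2}B^{2^*-1}.
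\]
Since $\eps|\Delta\chi|\le\frac12\sqrt\eps\,VB$, the weak maximum principle gives
$|\omega-\chi|\le\sqrt\eps\,B$. Put
\[
\Omega=-\eps\Delta\omega+V\omega=\tfrac12V(\omega+\chi)+\eps^{3/2}B^{2^*-1}.
\]
On $I_1$, both $\omega$ and $\Omega$ lie between positive constants. Furthermore,
\begin{equation}\label{weight}
V\omega+\omega^p\le C\Omega,\qquad\int\Omega\omega<\infty,\qquad
\int\frac\Omega\omega\phi^2\le\|\phi\|_H^2\quad(\phi\in H).
\end{equation}
The first inequality holds on $I$ because $\min_IV>0$. It holds off $I$ because
there $\omega^p\le\eps^{p/2}B^p\le\eps^{3/2}B^{2^*-1}$. The last one is Picone's
inequality.

Let $\cX$ and $\cY$ be the Banach spaces of continuous radial functions with the
norms $\sup|\phi|/\omega$ and $\sup|\phi|/\Omega$. The operator
$G=(-\eps\Delta+V)^{-1}$ is bounded from $\cY$ to $H$. By the maximum principle it
has norm at most $1$ from $\cY$ to $\cX$.

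Let $U^+$ be obtained from $U$ by replacing $|f(v)|^{p+1}$ with $f(v_+)^{p+1}$,
and set $n(r,v)=Vv-U^+_v(V,v)$. For bounded $v$,
\begin{equation}\label{nl}
|\partial_v^in(r,v)|\le C\big(V|v|^{3-i}+|v|^{p-i}\big),\qquad i=0,1,2.
\end{equation}
By \eqref{weight}, the map $v\mapsto n(\cdot,v)$ is $C^1$ from $\cX$ to $\cY$, and
its derivative is Lipschitz on bounded sets, uniformly in $\eps$. Likewise,
\[
J_\eps(v)=\int_{\R^N}\Big(\frac\eps2|\nabla v|^2+U^+(V,v)\Big)
\]
is $C^1$ on $\cX\cap H$.

Fix an odd function $\zeta\in C_0^\infty(\R)$, $\zeta\not\equiv0$, that is
nonnegative on $(0,\infty)$. For $a\in I_0$ put
\[
z_a=\chi_0(r)Z_{V(a)}\Big(\frac{r-a}{\sqrt\eps}\Big),\qquad
\zeta_a=r^{1-N}\zeta\Big(\frac{r-a}{\sqrt\eps}\Big).
\]
The auxiliary problem is to find $(v,\lambda)\in\cX\times\R$ such that
\begin{equation}\label{aux}
v-G\big(n(\cdot,v)+\lambda\zeta_a\big)=0,\qquad\eps^{-1/2}\int_{\R^N}v\zeta_a=0 .
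\end{equation}
The function $z_a$ is only continuous in $a$, but it does not occur in
\eqref{aux}. This is why no regularity of $V$ is needed.

\begin{Lem}\label{reduce}
Problem \eqref{aux} has a solution $(v_a,\lambda_a)$ with
$\|v_a-z_a\|_\cX+|\lambda_a|=o(1)$, uniformly for $a\in I_0$. The map
$a\mapsto v_a\in\cX\cap H$ is $C^1$.
\end{Lem}

\begin{proof}
By parity, $\int z_a\zeta_a=0$. The function
$-\eps\Delta z_a+Vz_a-n(\cdot,z_a)$ is supported in $I_1$. It tends to zero
uniformly, because $V$ is uniformly continuous on $I$ and $Z_t$ decays
exponentially. So $(z_a,0)$ solves \eqref{aux} up to an error $o(1)$ in
$\cX\times\R$.

The linearization at this point is
\[
\mathcal L(\phi,\lambda)=\Big(\phi-G\big(n_v(\cdot,z_a)\phi+\lambda\zeta_a\big),\
\eps^{-1/2}\int\phi\zeta_a\Big).
\]
It is a compact perturbation of the identity. Indeed, for fixed $\eps$, $G$ maps
bounded families of functions supported in $I_1$ to bounded sets of $C^1(I_1)$,
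and by the maximum principle the $\cX$-norm of such an image is attained on $I_1$.

We claim that $\mathcal L$ is bounded below, uniformly in $\eps$ and $a$.
Otherwise there are $\eps_i\to0$, $a_i\to a$ and $(\phi_i,\lambda_i)$ of norm one
with $\mathcal L(\phi_i,\lambda_i)\to0$. Put
$\psi_i=G(n_v(\cdot,z_{a_i})\phi_i+\lambda_i\zeta_{a_i})$, so that
$\|\phi_i-\psi_i\|_\cX\to0$. Along a subsequence, $\lambda_i\to\lambda$ and
$\psi_i(a_i+\sqrt{\eps_i}\,t)$ converges in $C^1_{\rm loc}(\R)$ to a bounded
function $\psi$. With $Z=Z_{V(a)}$, it satisfies
\[
-\psi''+U_{vv}(V(a),Z)\psi=\lambda a^{1-N}\zeta,\qquad\int_\R\psi\zeta=0 .
\]
The function $Z'$ solves the homogeneous equation, and $\int Z'\zeta<0$.
Multiplication by $Z'$ gives $\lambda=0$. The Wronskian of $\psi$ and $Z'$ is then
constant and vanishes at infinity. So $\psi$ is a multiple of $Z'$, and the
constraint gives $\psi=0$. Now $n_v(\cdot,z_{a_i})$ is supported in $I_1$ and
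decays exponentially in $|r-a_i|/\sqrt{\eps_i}$. Hence
$n_v(\cdot,z_{a_i})\phi_i+\lambda_i\zeta_{a_i}\to0$ in $\cY$. It follows that
$\|\phi_i\|_\cX+|\lambda_i|\to0$, a contradiction.

Thus $\mathcal L^{-1}$ exists and is uniformly bounded. The contraction principle
gives a solution at distance $o(1)$ from $(z_a,0)$, unique in a ball of fixed
radius about this point. The left side of \eqref{aux} is $C^1$ in $(a,v,\lambda)$,
and $z_a$ is continuous in $a$. By uniqueness and the implicit function theorem,
$(v_a,\lambda_a)$ is a $C^1$ curve in $\cX\times\R$. By \eqref{aux}, $v_a$ is also
a $C^1$ curve in $H$.
\end{proof}

\begin{Lem}\label{energy}
$J_\eps(v_a)=|S^{N-1}|\sqrt\eps\,\big(8M(a)+o(1)\big)$, uniformly for $a\in I_0$.
\end{Lem}

\begin{proof}
Let $\theta>0$ be small and write $t=(r-a)/\sqrt\eps$. If $t_0$ is large and $\eps$
is small, then $\zeta_a=0$ and $|v_a|\le\theta\omega$ for $|t|\ge t_0$. In this
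region \eqref{weight} and \eqref{nl} give
\[
|n(r,v_a)v_a|+\big|U^+(V,v_a)-\tfrac12Vv_a^2\big|\le C\theta^2\,\frac\Omega\omega\,v_a^2 .
\]
Let $\varphi(t)$ be a cut-off function that vanishes for $|t|\le t_0$ and equals
$1$ for $|t|\ge t_0+1$. Testing \eqref{aux} with $\varphi^2v_a$ and using
\eqref{weight}, we get
\[
\|\varphi v_a\|_H^2=\int n(r,v_a)\varphi^2v_a+\eps\int|\nabla\varphi|^2v_a^2
\le C\theta^2\|\varphi v_a\|_H^2+C\theta^2\sqrt\eps .
\]
So the region $|t|\ge t_0+1$ contributes $O(\theta^2\sqrt\eps)$ to $J_\eps(v_a)$.
On $|t|\le t_0+1$, Lemma \ref{reduce} and the differential equation show that
$v_a(a+\sqrt\eps\,t)-Z_{V(a)}(t)\to0$ in $C^1$. Since $\theta$ may be taken
arbitrarily small and $t_0$ arbitrarily large, the claim follows from
\eqref{action}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
By Lemma \ref{energy}, $J_\eps(v_a)$ attains its maximum over $I_0$ at an interior
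point $a=a_\eps$, and $M(a_\eps)\to\max_IM$. Differentiating the constraint in
\eqref{aux}, we find at this point
\[
0=\frac d{da}J_\eps(v_a)=\lambda_a\int\zeta_a\,\partial_av_a
=\lambda_a|S^{N-1}|\int_\R v_a(a+\sqrt\eps\,t)\zeta'(t)\,dt .
\]
The last integral equals $-\int Z_{V(a)}'\zeta+o(1)>0$. Hence $\lambda_a=0$, and
$v_\eps=v_{a_\eps}$ solves $\eps\Delta v=U_v^+(V,v)$. It is of class $C^2$, being
radial with a continuous Laplacian. Testing with its negative part gives
$v_\eps\ge0$, and the strong maximum principle gives $v_\eps>0$. The remaining
claims follow from $v_\eps\in\cX\cap H$, the bound $\omega\le CB$ and
Lemma \ref{reduce}.
\end{proof}

\section{A nonlinear multiplier}

In this section all quantities are functions of $(K,w)$, or equivalently of
$(\tau,v)$ with $v>0$. We look for a velocity field $w+h$ that transports the
measures $e^{-\gamma\tau}\rho\,dw$ into one another, that is,
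\begin{equation}\label{cont}
\rho_\tau+\big((w+h)\rho\big)_w=\gamma\rho .
\end{equation}
A direct computation gives
\begin{equation}\label{Psi}
\Psi:=\gamma\rho-\rho_\tau-(w\rho)_w
=\rho\Big(\frac1{2(1+w)}-\frac m2\,\frac{bK^m}{K^m-w^m}\Big),
\end{equation}
and $\int_0^K\Psi\,dw=0$ by the definition of $\tau$. We therefore put
\[
h(K,w)=\frac1{\rho(K,w)}\int_K^w\Psi(K,t)\,dt=\frac1{\rho(K,w)}\int_0^w\Psi(K,t)\,dt .
\]
The substitution $t=K+\theta(w-K)$ shows that $h$ is smooth across $w=K$, with
$h(K,K)=bK$. Also $h(K,0)=0$, and
\begin{equation}\label{ode}
h_w=\frac{1-h}{2(1+w)}-\frac m2T,\qquad T:=\frac{w^{m-1}h-bK^m}{w^m-K^m}.
\end{equation}
Set
\[
j=\frac hw,\qquad g=(1+w)j,\qquad\eta_0=w\frac{dv}{dw}=\sqrt{w(1+w)},\qquad
\eta=(1+j)\eta_0 .
\]
The multiplier is $\eta$. With it we associate
\[
\Phi=\int_0^v\eta\,dv,\qquad S=4\kappa\Phi-2\Phi_\tau-2\eta^2,\qquad
\nu=2\kappa-\eta_v,\qquad R=\nu S-\tfrac12S_\tau .
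\]
The next proposition collects all that is needed in Section 5.

\begin{Prop}\label{mult}
For all $K,w>0$ the following statements hold.
\begin{enumerate}
\item[(i)] $W_\tau+\eta W_v+2\eta_vW=2\gamma W$.
\item[(ii)] $\eta_0\le\eta\le\frac32\eta_0$ and $\Phi_\tau\ge-w$.
\item[(iii)] $S\ge w/36$ and $R\ge w/36$.
\item[(iv)] If $w\ge K$, then $\eta_\tau\ge0$ and
$\nu\eta\eta_0\le\frac{m+1}2(\eta^2+S)$.
\end{enumerate}
\end{Prop}

Its proof requires two lemmas.

\begin{Lem}\label{bounds}
\begin{enumerate}
\item[(i)] $j\ge b$ for $w\le K$, and $0<j\le b$ for $w\ge K$.
\item[(ii)] $T\ge0$ everywhere, and $T\le j$ for $w\ge K$.
\item[(iii)] $j\le\frac12$, $\ g\le1-j$, $\ g\le1-b$ and $\ wg_w\le\frac12(1-g-j)$.
\item[(iv)] $\partial_Kh\ge0$ for $w\ge K$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Let $h_1=bw$. By \eqref{Psi},
\[
\big(\rho(h-h_1)\big)_w=\rho\Big(\frac{1-bw}{2(1+w)}-\frac{(m+2)b}2\Big).
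\]
The bracket is strictly decreasing in $w$, and $\rho(h-h_1)$ vanishes at $0$ and
at $K$. So the bracket changes sign in $(0,K)$, and $h-h_1$ has the sign of $K-w$.
For $w>K$ we have $\Psi>0$, and hence $h>0$.

(ii) Since $\int_0^K\Psi=0>\int_0^K\rho_w$, we have
\[
\int_0^K\rho\,\frac{w^{m-1}-bK^m}{K^m-w^m}\,dw>0 .
\]
This forces $bK<1$. Let $h_*=bK^mw^{1-m}$, and let $w_*<K$ be the point where
$h_*=1$. For $w\ge w_*$, $w\ne K$,
\[
\big(\rho(h-h_*)\big)_w=\rho\Big(\frac{1-h_*}{2(1+w)}+\frac{(m-1)h_*}w\Big)>0 .
\]
So $h-h_*$ has the sign of $w-K$ on $[w_*,\infty)$. On $(0,w_*)$ we have
$h<1<h_*$, because at a first point with $h=1$ equation \eqref{ode} would give
$T>0$ and $h_w<0$. Thus $T=w^{m-1}(h-h_*)/(w^m-K^m)\ge0$. For $w>K$, part (i)
gives $T=j-(b-j)K^m/(w^m-K^m)\le j$.

(iii) By \eqref{ode} and (ii), $(1-h)\sqrt{1+w}$ is nondecreasing in $w$. Hence
$h\le1-(1+w)^{-1/2}\le w/(2+w)$. This means that $g+j\le1$, and it implies
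$j\le\frac12$. Equation \eqref{ode} can also be written as
\begin{equation}\label{gode}
wg_w=\tfrac12(1-g-j)-\tfrac m2(1+w)T,
\end{equation}
which gives the last inequality in (iii).

For $w\le K$ we have $g\le1-j\le1-b$. In particular $(1+K)b\le1-b$. Suppose that
$g\ge1-b$ at a point $w=Kx$ with $x>1$. Then $g\ge(1+K)b$ there, so that
\[
(1+w)T=\frac{gx^m-(1+Kx)b}{x^m-1}\ge b .
\]
By \eqref{gode}, $g_w<0$ at that point. So $g$ never exceeds $1-b$.

(iv) Put $\xi=w^m$ and $\Xi=K^m$. We differentiate
$(\xi-\Xi)T=w^{m-1}h-bK^m$ in $\xi$ and use \eqref{ode} to get
\[
(\xi-\Xi)T_\xi+\frac32T=\frac\Theta m,\qquad
\Theta:=\frac{1-h}{2(1+w)}+\frac{(m-1)h}w .
\]
Regarding $\Theta$ as a function of $\xi$, we obtain
\begin{equation}\label{Tavg}
T=\frac1m\int_0^1\sqrt\theta\;\Theta\big(\Xi+\theta(\xi-\Xi)\big)\,d\theta .
\end{equation}
By the proofs of (i) and (ii), $h$ lies between $h_1$ and $h_2=\min\{1,h_*\}$, and
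the three functions agree at $w=K$. The expression $\Theta$ is affine in $h$. It
becomes a decreasing function of $w$ when $h$ is replaced by $h_1$ or by $h_2$.
This is obvious for $h_1$, and for $h_2$ on $(0,w_*]$. On $[w_*,\infty)$ the
derivative is
\[
-\frac{1-h_*}{2(1+w)^2}+\frac{(m-1)h_*}{2w(1+w)}-\frac{m(m-1)h_*}{w^2}<0 .
\]
Let the superscript $\circ$ denote the value at $w=K$. We have shown that
$(\Theta^\circ-\Theta)(w-K)\ge0$. By \eqref{Tavg}, also $(T^\circ-T)(w-K)\ge0$.

Now let $e=\partial h/\partial\Xi$ at fixed $w$. The number $bK^m$ is the value of
$w^{m-1}h$ at $\xi=\Xi$, so its derivative in $\Xi$ is $K^{m-1}e^\circ+T^\circ$.
Therefore $(\xi-\Xi)T_\Xi=w^{m-1}e-K^{m-1}e^\circ+T-T^\circ$, and differentiation
of \eqref{ode} gives
\[
(\rho e)_w=\frac m2\,\rho\Big(\frac{T^\circ-T}{w^m-K^m}+\frac{K^{m-1}e^\circ}{w^m-K^m}\Big).
\]
The first fraction is nonnegative, and $\rho e$ vanishes at $0$ and at $K$.
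Integration over $(0,K)$ shows that $e^\circ\ge0$. Integration over $(K,w)$ then
shows that $e\ge0$ for $w>K$.
\end{proof}

Let $D=K\partial_K+w\partial_w$ and $L=D\log g$.

\begin{Lem}\label{convex}
We have $|L|\le1$ and $DL\ge-\frac38$. Moreover, $L\ge0$ for $w\le K$.
\end{Lem}

\begin{proof}
We use the variables $K$ and $x=w/K$, in which $D=K\partial_K$. By continuity we
may assume $x\ne1$. Let $\varphi_1=\varpi/\sqrt A$, $\varphi_2=\sqrt A/\varpi$ and
$\mathcal A=\int_0^1\varphi_2$. Then
$\Psi(K,Ky)=\frac12K^{m/2}(\varphi_1\mp mb\varphi_2)$, with the upper sign for
$y<1$ and the lower sign for $y>1$. In particular
$mb=\mathcal A^{-1}\int_0^1\varphi_1$. Inserting this into the definition of $h$,
we get
\[
g=\frac{\sqrt{A(x)}}{2x\varpi(x)\mathcal A}\iint_\Sigma
\frac{(1-y_1^m)A(y_2)-(1-y_2^m)A(y_1)}{\varpi(y_1)\varpi(y_2)\sqrt{A(y_1)A(y_2)}}\,dy_1dy_2 .
\]
Here $\Sigma=(0,x)\times(x,1)$ if $x<1$, and $\Sigma=(0,1)\times(1,x)$ if $x>1$.

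The numerator equals $(y_2^m-y_1^m)A(y_3)$, where $y_3$ is the zero of the affine
function that agrees with $1-y^m$ at $y_1$ and $y_2$. Since $1-y^m$ is concave and
decreasing,
\begin{equation}\label{order}
y_1<x<y_2<1\le y_3\quad\text{if }x<1,\qquad y_1<y_3<y_2<x\quad\text{if }x>1 .
\end{equation}
Thus $g$ is the integral of
\[
\mathcal K=\frac{\sqrt{A(x)}\,A(y_3)}{\mathcal A\sqrt{A(y_1)A(y_2)}}
\]
against a positive measure that does not depend on $K$. Let $\tilde\sigma$ be the
mean of $\sigma$ on $(0,1)$ for the weight $\varphi_2$. Then
$0<\tilde\sigma<\sigma(1)$, and
\[
2D\log\mathcal K=\sigma(x)+2\sigma(y_3)-\sigma(y_1)-\sigma(y_2)-\tilde\sigma .
\]
The function $\sigma$ is increasing, with values in $(0,1)$. By \eqref{order}, the
right side lies in $[0,2]$ if $x<1$ and in $[-1,2]$ if $x>1$. Both $D\sigma$ and,
by \eqref{mean}, $D\tilde\sigma$ lie in $[0,\frac14]$. Hence
$D^2\log\mathcal K\ge-\frac38$.

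For the probability measure proportional to the integrand, $L$ is the mean of
$D\log\mathcal K$, and $DL$ is the mean of $D^2\log\mathcal K$ plus the variance
of $D\log\mathcal K$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mult}]
Since $\rho\,dw=\sqrt{|W|}\,dv$, equation \eqref{cont} reads
$(\sqrt{|W|})_\tau+(\eta\sqrt{|W|})_v=\gamma\sqrt{|W|}$. This is (i). From
\eqref{ode} we also obtain
\begin{equation}\label{etav}
\eta_v=1+h_w-\frac{1+j}{2(1+w)}=1-\frac j2-\frac m2T\le1 .
\end{equation}

Write $\overline\phi=\frac1w\int_0^w\phi(K,t)\,dt$. This average commutes with $D$,
and $\partial_\tau=\ell(D-w\partial_w)$. Hence
$\partial_\tau(w\overline\phi)=\ell w\big(\overline{\phi+D\phi}-\phi\big)$. Put
$\Gamma=w\overline g$ and $X=\ell(1+L)$, so that $0\le X\le\frac83$. Then
\[
\Phi=w+\tfrac12w^2+\Gamma,\qquad\eta^2=w(1+w+2g+gj),
\]
and
\begin{equation}\label{Gam}
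\begin{aligned}
\Gamma_\tau/w&=\overline{Xg}-\ell g,\qquad\qquad g_\tau=\ell(Lg-wg_w),\\
\Gamma_{\tau\tau}/w&=\overline{g\,(X^2-\vartheta X+\ell^2DL)}-\ell Xg+\ell\vartheta g-\ell g_\tau .
\end{aligned}
\end{equation}
Since $\ell g\le(1+b)(1-b)\le1$, we have $\Phi_\tau=\Gamma_\tau\ge-w$. Together
with $0<j\le\frac12$, this proves (ii).

For (iii), we first consider
\[
S_1=4\Phi-2\Phi_\tau-2\eta^2=2w+4\Gamma-2\Gamma_\tau-4wg-2wgj .
\]
We have
\[
S_1-\tfrac12\partial_\tau S_1
=2w+4\Gamma-4\Gamma_\tau+\Gamma_{\tau\tau}-4wg-2wgj+2w(1+j)g_\tau .
\]
By \eqref{Gam}, the right side equals $w(\overline{Y_1}+Y_2)$, where
\begin{align*}
Y_1&=g\big[(X-2)^2-\vartheta X+\ell^2DL\big],\\
Y_2&=2-2gj-(1-b)^2g+\ell\vartheta g+2\ell(j-b)Lg-\ell(2+2j-\ell)\,wg_w .
\end{align*}
Now $(X-2)^2-\vartheta X\ge-2\vartheta-\vartheta^2/4$, and
$g\ell^2\le(1-b)(1+b)^2\le\frac{32}{27}$. So Lemmas \ref{ell} and \ref{convex}
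give
\[
Y_1\ge-\frac16-\frac1{576}-\frac49>-\frac58 .
\]
By Lemmas \ref{bounds}(i) and \ref{convex}, $(j-b)L\ge-b$. Therefore
\[
-(1-b)^2g+2\ell(j-b)Lg\ge-(1+3b^2)g\ge-g-3b^2(1-b)\ge-g-\frac29 .
\]
Also $0<\ell(2+2j-\ell)\le(1+j)^2\le2(1+2j)$, so Lemma \ref{bounds}(iii) yields
\[
\ell(2+2j-\ell)\,wg_w\le(1+2j)(1-g-j).
\]
Adding these estimates, we find
\[
Y_2\ge\frac{16}9-(1+2j)(1-j)\ge\frac{16}9-\frac98=\frac{47}{72}.
\]
Since $\frac{47}{72}-\frac58=\frac1{36}$, we have proved that
\begin{equation}\label{key}
S_1-\tfrac12\partial_\tau S_1\ge\frac w{36}.
\end{equation}
For fixed $w$, $S_1$ is bounded in $\tau$ by \eqref{Gam}. Multiplying \eqref{key}
by $2e^{-2\tau}$ and integrating over $(\tau,\infty)$ gives $S_1\ge w/36$.

We now use $\kappa\ge1$. It gives $S=S_1+4(\kappa-1)\Phi\ge w/36$ and, by
\eqref{etav}, $\nu\ge1$. Consequently
\[
R\ge S-\tfrac12S_\tau=S_1-\tfrac12\partial_\tau S_1+(\kappa-1)(S_1+2\eta^2)\ge\frac w{36}.
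\]

Finally, let $w\ge K$. Lemma \ref{bounds}(iv) gives $\eta_\tau\ge0$. By
\eqref{etav} and Lemma \ref{bounds}(ii),
$2-\eta_v\le1+\frac{m+1}2j\le\frac{m+1}2(1+j)$. Moreover
$\eta\eta_0=w(1+w+g)\le2\Phi$. Thus
\[
\nu\eta\eta_0=(2-\eta_v)\eta\eta_0+2(\kappa-1)\eta\eta_0
\le\frac{m+1}2\eta^2+4(\kappa-1)\Phi\le\frac{m+1}2(\eta^2+S).\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{large}}

We begin with the necessity of (a). Fix $\eps>0$. Suppose that $M$ is
nondecreasing and that \eqref{P} has a nontrivial radial solution. Let $v$ be the
corresponding solution of \eqref{dual}. By uniqueness for the initial value
problem $v(0)\ne0$, and we may take $v(0)>0$.

We regard $v$ as a function of $s=\frac{N-1}\gamma\log r$, with a dot denoting
$d/ds$. Let $(-\infty,s_0)$, $s_0\le\infty$, be the largest such interval on which
$v>0$. Put $\hat K(s)=((m+1)V)^{1/m}$ and
\[
\hat c(s)=s+\frac1\gamma\log\cE(\hat K(s))
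=\frac1\gamma\log\big(2\sqrt{m+1}\,M(r)\big)\in[-\infty,\infty).
\]
This function is continuous and nondecreasing.

We compare $V$ with the potentials for which $M$ is constant. Given $c\in\R$,
evaluate $K$, $W$ and the functions of Section 4 at $(\tau,v)=(c-s,v(s))$.
Equation \eqref{dual} becomes
\begin{equation}\label{ef}
\ddot v+2\kappa\dot v=\Lambda W_v+F_c,\qquad
F_c=\Lambda\big(\hat K(s)^m-K(c-s)^m\big)\frac{dw}{dv}.
\end{equation}
Here $\Lambda$ is a positive constant times $r^2/\eps$, so that
$\dot\Lambda=(2\gamma-4\kappa)\Lambda$. The term $F_c(s)$ has the sign of
$\hat c(s)-c$. Define
\[
Q_c=\dot v+\eta,\qquad
P_c=\tfrac12\dot v^2+\eta\dot v-\tfrac12S-\Lambda W
=\tfrac12Q_c^2-\tfrac12(\eta^2+S)-\Lambda W .
\]

\begin{Lem}\label{poh}
On $(-\infty,s_0)$ we have
\begin{equation}\label{id}
\dot P_c+2\nu P_c=Q_cF_c-R .
\end{equation}
Moreover, the following statements hold at each point of this interval.
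\begin{enumerate}
\item[(i)] If $P_c\ge0$, $Q_c=0$ and $F_c\le0$, then $\dot Q_c<0$.
\item[(ii)] If $P_c\ge0$ and $Q_c<0$, then $Q_{c'}<0$ for all $c'\le c$.
\end{enumerate}
\end{Lem}

\begin{proof}
By \eqref{ef} and $\dot\tau=-1$,
\begin{align*}
\dot P_c={}&Q_cF_c-\nu\dot v^2-\big(2\kappa\eta+\eta_\tau+\tfrac12S_v\big)\dot v+\tfrac12S_\tau\\
&+\Lambda\big(W_\tau+\eta W_v-(2\gamma-4\kappa)W\big).
\end{align*}
The first bracket equals $2\nu\eta$, by the definition of $S$. The second equals
$2\nu W$, by Proposition \ref{mult}(i). This gives \eqref{id}.

(i) Here $\Lambda W\le-\frac12(\eta^2+S)<0$, so $w>K$. Also
$\dot Q_c=\nu\eta-\eta_\tau+\Lambda W_v+F_c$ and $\eta_0W_v=wW_w<(m+1)W$. By
Proposition \ref{mult}(iv),
\[
\eta_0\dot Q_c<\nu\eta\eta_0-\frac{m+1}2(\eta^2+S)\le0 .
\]

(ii) If $w\ge K(c-s)$, then $Q_{c'}\le Q_c$ by Proposition \ref{mult}(iv). If
$w<K(c-s)$, then $W>0$, and $P_c\ge0$ forces $Q_c<-\eta$. Hence
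$\dot v<-2\eta_0$, and $Q_{c'}\le\dot v+\frac32\eta_0<0$.
\end{proof}

\begin{Lem}\label{end}
There is $s_*<s_0$ such that $Q_c<0$ on $[s_*,s_0)$ for all $c\in\R$. For each
$c_*\in\R$ there is $s_2\in(s_*,s_0)$ such that $P_c(s_2)>0$ for all $c\le c_*$.
\end{Lem}

\begin{proof}
Let $q=-\dot v/v$. If $s_0<\infty$, then $v(s_0)=0>\dot v(s_0)$. So $q\to\infty$ as
$s\to s_0$, while $\Lambda K(c_*-s)^m$ stays bounded.

Let $s_0=\infty$. Radial functions in $D^{1,2}$ are $O(r^{-(N-2)/2})$, so
$v=O(e^{-\kappa s})$. Since $V\ge0$ and $m(N-2)>2$, equation \eqref{ef} gives
\[
\dot q\le q(q-2\kappa)+Cr^2v^{2m}=q(q-2\kappa)+o(1).
\]
Suppose that $q\le2\kappa-\delta$ at arbitrarily large $s$, for some
$\delta\in(0,\kappa)$. Then eventually $q\le\delta$, which contradicts
$v=O(e^{-\kappa s})$. Hence $\liminf q\ge2\kappa$. Next,
$K^{1+m/2}\le C\cE(K)$ gives $K(c_*-s)^m\le Cr^{-2m(N-1)/(m+2)}=o(r^{-2})$. So in
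this case $\Lambda K(c_*-s)^m\to0$.

In both cases $v\to0$ and $w/v^2\to\frac14$ as $s\to s_0$. By Proposition
\ref{mult}(ii), uniformly in $c\in\R$,
\[
0<\theta:=\frac\eta v\le\frac34+o(1),\qquad\frac\Phi{v^2}\le\frac38+o(1),\qquad
\frac{\Phi_\tau}{v^2}\ge-\frac14+o(1).
\]
So $Q_c=v(\theta-q)<0$ near $s_0$. For $c\le c_*$ we get
\[
\frac{P_c}{v^2}\ge\frac{q^2}2-q\theta+\theta^2-\frac{3\kappa}4-\frac14-\Lambda K(c_*-s)^m+o(1).
\]
If $s_0<\infty$, the right side tends to infinity. If $s_0=\infty$, note that
$\frac12q^2-q\theta+\theta^2$ is smallest, on $q\ge2\kappa$ and
$0\le\theta\le\frac34$, at $(q,\theta)=(2\kappa,\frac34)$. So the lower limit of
the right side is at least
$2\kappa^2-\frac94\kappa+\frac5{16}\ge\frac1{16}$, uniformly in $c\le c_*$.
\end{proof}

\begin{Lem}\label{start}
There is $s_-<s_*$ such that $P_c(s_-)<0$ for all $c\in\R$. If $s\in(s_-,s_0)$,
$c\ge\hat c(s)$ and $P_c(s)\ge0$, then $Q_c(s)<0$.
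\end{Lem}

\begin{proof}
By Proposition \ref{mult},
\[
P_c\le\tfrac12\dot v^2+\tfrac32\eta_0|\dot v|-\frac w{72}+\Lambda w^{m+1}.
\]
As $s\to-\infty$, both $\dot v$ and $\Lambda$ tend to zero, while $w$ has a
positive limit. This gives $s_-$.

If the second claim fails, there is a first point $s'\in(s_-,s]$ at which
$P_c\ge0$ and $Q_c\ge0$. Since $\hat c$ is nondecreasing, $F_c(s')\le0$. We have
$Q_c>0$ immediately to the left of $s'$. This follows from continuity if
$Q_c(s')>0$, and from Lemma \ref{poh}(i) if $Q_c(s')=0$. By the choice of $s'$,
$P_c<0$ immediately to the left of $s'$. So $P_c(s')=0$ and $\dot P_c(s')\ge0$. But
\eqref{id} gives $\dot P_c(s')\le-R<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(c)$\Rightarrow$(a). We derive a contradiction from the assumptions made at the
beginning of this section. Let $c_*=\max\{0,\hat c(s_*)\}$, and take $s_2$ from
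Lemma \ref{end}. On $[s_-,s_2]$, the function $Q_c$ is bounded and $R$ is bounded
away from zero, uniformly in $c$. There, too,
$F_c\ge-\Lambda K(c-s)^m\,dw/dv$, and this lower bound tends to zero uniformly as
$c\to-\infty$. So we can fix $c_0\le0$ such that
\begin{equation}\label{c0}
Q_{c_0}F_{c_0}\le R\quad\text{at all points of $[s_-,s_2]$ where }Q_{c_0}\le0 .
\end{equation}

Consider the continuous nondecreasing function
\[
c(s)=\max\big\{c_0,\ \hat c(\min\{s,s_*\})\big\}\le c_* .
\]
The function $P_{c(s)}(s)$ is negative at $s_-$ and positive at $s_2$. Let $s_1$ be
its last zero in $(s_-,s_2)$, and put $c_1=c(s_1)$.

We claim that $Q_{c_1}<0$ on $(s_1,s_2]$. For $s\ge s_*$ this is Lemma \ref{end}.
For $s_1<s<s_*$ we have $c(s)\ge\hat c(s)$ and $P_{c(s)}(s)>0$. Then
$Q_{c(s)}(s)<0$ by Lemma \ref{start}, and $Q_{c_1}(s)<0$ by Lemma \ref{poh}(ii).

It follows that $Q_{c_1}F_{c_1}\le R$ on $(s_1,s_2]$. If $c_1=c_0$, this is
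\eqref{c0}. If $c_1>c_0$, then $c_1\le\hat c(s_1)\le\hat c(s)$, so that
$F_{c_1}\ge0$. By \eqref{id},
\[
\dot P_{c_1}+2\nu P_{c_1}\le0\quad\text{on }(s_1,s_2],\qquad P_{c_1}(s_1)=0 .
\]
Hence $P_{c_1}(s_2)\le0$, which contradicts the choice of $s_2$.

(a)$\Rightarrow$(b). Choose $d$ with $M(r')<d<M(r)$, and let $I$ be the closure of
the component of $\{M>d\}$ that contains $r$. Since $M(0)=0$, this is a compact
subinterval of $(0,r')$. We have $V>0$ on $I$ and $M=d$ on $\partial I$. So
Theorem \ref{exist} applies, and $u_\eps=f(v_\eps)$ has all the stated properties.

The implication (b)$\Rightarrow$(c) is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{large}]
(i) We use the classical Pohozaev argument, cf.\ \cite{LWW2}. Testing \eqref{P}
with $u$ and with $x\cdot\nabla u$, after a cut-off at infinity, gives
\begin{align*}
\eps\int(1+2u^2)|\nabla u|^2+\int Vu^2&=\int|u|^{p+1},\\
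\frac{N-2}2\,\eps\int(1+u^2)|\nabla u|^2+\frac12\int(NV+rV')u^2&=\frac N{p+1}\int|u|^{p+1}.
\end{align*}
Subtract $N-2$ times the first identity from four times the second. By (H),
\[
(N-2)\eps\int|\nabla u|^2+\int\big((N+2)V+2rV'\big)u^2\le0 .
\]
For $u\not\equiv0$ this contradicts the strict Hardy inequality
$\int|\nabla u|^2>\frac{(N-2)^2}4\int u^2/r^2$.

(ii) Choose a smooth bounded $V\ge0$ that satisfies (A) with $R_2<1$, and such
that $V(2r)=V(r)$ for $r\ge1$. Take $V(3/2)$ so large that $M(3/2)>M(2)>M(1)$. The
potentials $V_i(r)=V(2^ir)$, $i\ge1$, all agree with $V$ on $I=[1,2]$.

Fix $\eps>0$. For every large $i$, Theorem \ref{exist} gives a positive radial
solution $u_i$ of \eqref{P} with potential $V_i$ and parameter $4^{-i}\eps$, whose
maximum is attained only in $1<r<2$. Then $u_i(2^{-i}x)$ solves \eqref{P} with
potential $V$ and parameter $\eps$. These solutions are distinct, because their
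maxima lie in disjoint annuli.
\end{proof}

\begin{Rem}
Under (A), the solutions of \cite{M1} tend to zero as $\eps\to0$. Those of Theorem
\ref{exist} keep a positive height, so they form a second family. Theorem
\ref{main} concerns radial potentials and radial solutions, and it does not
describe the whole set of admissible $\eps$ when (a) holds. We do not know whether
a nondecreasing $M$ also excludes nonradial solutions. Theorem \ref{large}(i)
excludes them for all $\eps$ only under the stronger condition that
$r^{(N+2)/2}V$ is nondecreasing.
\end{Rem}

\end{document}
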